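\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Exp}{\mathrm{Exp}L}

\begin{document}

\begin{center}
{\bf Unconditionality of fractional Rademacher chaos in symmetric spaces:\\
a combinatorial criterion and the optimal embedding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Key words}: Rademacher chaos, symmetric space, combinatorial dimension,
random unconditional divergence, Lorentz--Zygmund space.

{\bf Abstract}: We characterize the index sets $\A$ for which, in every
symmetric space $X$, unconditionality (or merely random unconditional
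divergence) of the chaos $\{r_{j_1}\cdots r_{j_d}\}_{(j_1,\dots,j_d)\in\A}$
forces its equivalence to the canonical basis of $\ell_2$. In terms of Blei's
counting function $\Psi$, the sharp sufficient condition is
$\sum_n1/\Psi(n)<\infty$. If $\Psi(n)\ge cn^\alpha$ with $\alpha>1$, then random
unconditional divergence implies that $X$ contains a Lorentz--Zygmund space
$Z_\alpha$, and hence $\Exp^{2/b}$ for all $b<\alpha$. For sets of exact
non-integer dimension $\alpha$, the embedding $Z_\alpha\subset X$ is also
sufficient.

\section{Introduction}

Let $r_j(t)=(-1)^{[2^jt]}$, $j\in\N$, be the Rademacher functions on $[0,1]$.
By Khintchine's inequality they span $\ell_2$ in $L_p$, $p<\infty$. Rodin and
Semenov \cite{RS} showed that they do so in a symmetric space $X$ exactly when
$X$ contains the separable part of $\Exp^2$. On the other hand, they are
unconditional in every symmetric space. Products of Rademacher functions behave
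differently. Astashkin \cite{As1,As2} proved that the system $\{r_ir_j\}_{i>j}$
is unconditional in $X$ only if it is equivalent to the canonical basis of
$\ell_2$. Astashkin and Lykov \cite{AL16} extended this to chaoses of order $d$
whose index set $\A$ has the maximal combinatorial dimension $d$ in the sense of
Blei \cite{Blei}.

The closest earlier work is \cite{AL24}, where the same authors asked which
index sets have this property. They considered $(\alpha,\beta)$-sets, that is,
sets whose counting function satisfies $cn^\alpha\le\Psi(n)\le Cn^\beta$, and
they weakened unconditionality to random unconditional divergence (RUD). Their
main theorem states that the RUD property in $X$ implies $\Exp^{2/b}\subset X$
whenever $1\le b\le d$ and $\alpha+b/\beta>b+1$. They deduced that it implies
equivalence to the basis of $\ell_2$ if $\alpha+1/\beta>2$. For
$(\alpha,\alpha)$-sets with $\alpha>1$ and Orlicz spaces $X$, they showed that
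it is equivalent to $\Exp^{2/\alpha}\subset X$. Their later paper \cite{AL25}
concerns the opposite property, random unconditional convergence, in
$L_\infty$. We know of no subsequent improvement of these results.

The aim of this paper is to give these results their final form.
Theorem~\ref{T1} removes the upper density estimate. The single assumption
$\Psi(n)\ge cn^\alpha$, $\alpha>1$, gives $\Exp^{2/b}\subset X$ for every
$b<\alpha$, and gives an endpoint embedding $Z_\alpha\subset X$.
Theorem~\ref{T2} answers the question of \cite{AL24} for arbitrary index sets by
a necessary and sufficient combinatorial condition. This condition holds
whenever $\sum_n1/\Psi(n)<\infty$, so that even
$\Psi(n)\ge cn\log^{1+\varepsilon}n$ is enough.

An unexpected effect appears at the endpoint. By Theorem~\ref{T3}, for an
$(\alpha,\alpha)$-set with non-integer $\alpha$, the chaos is unconditional in
$X$ if and only if $Z_\alpha\subset X$. The space $Z_\alpha$ is strictly smaller
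than the separable part of $\Exp^{2/\alpha}$. Thus the exponential criterion,
valid for Orlicz spaces and for the complete chaos, fails in general. The
situation resembles the Brezis--Wainger refinement \cite{BW} of Trudinger's
inequality.

The comparison of a sum with positive coefficients with its randomization is
taken from \cite{As2,AL16,AL24}. The necessity part of Theorem~\ref{T2} and the
sufficiency part of Theorem~\ref{T3} use a moment estimate of Meller \cite{Me},
whose short proof we reproduce in the form needed here.

In the concluding section we show that the condition $\sum_n1/\Psi(n)<\infty$
is sharp, that no condition on the order of growth of $\Psi$ can be both
necessary and sufficient, and that integer dimensions are truly exceptional in
Theorem~\ref{T3}.

\section{Preliminaries}

Throughout, $d\ge2$ is fixed. The letters $c,C$ denote positive constants. They
may depend on the data fixed in a statement, but never on coefficients or on
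running parameters. We write $A\asymp B$ if $cA\le B\le CA$. Embeddings are
continuous.

\subsection{Symmetric spaces}

We follow \cite{KPS}. Let $\mu$ be Lebesgue measure on $[0,1]$ and $x^*$ the
left-continuous decreasing rearrangement of $|x|$. A Banach space $X\ne\{0\}$ of
measurable functions is {\it symmetric} if $x\in X$ and $y^*\le x^*$ imply
$y\in X$ and $\|y\|_X\le\|x\|_X$. Always $L_\infty\subset X\subset L_1$. The
closure $X^\circ$ of $L_\infty$ in $X$ is the {\it separable part} of $X$, and
$\phi_X(t)=\|\chi_{(0,t)}\|_X$ is its {\it fundamental function}. For a
continuous increasing concave $\varphi$ with $\varphi(0)=0$, the {\it Lorentz
space} $\Lambda(\varphi)$ has the norm $\int_0^1x^*\,d\varphi$. The exponential
Orlicz spaces satisfy
$$
\|x\|_{\Exp^{2/b}}\asymp\sup_{p\ge1}p^{-b/2}\|x\|_p
\asymp\sup_{0<t\le1}x^*(t)\log^{-b/2}(e/t).
$$
For $\alpha>0$ let $Z_\alpha$ be the symmetric space with the norm
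$$
\|x\|_{Z_\alpha}=\Big(\sum_{n\ge1}2^{-n\alpha}\|x\|_{2^n}^2\Big)^{1/2}.
$$
This is the Lorentz--Zygmund space defined by
$\int_0^1x^*(t)^2\log^{-\alpha-1}(e/t)\,dt/t<\infty$, although we shall not use
that description. Put
$$
g_N(t)=\min\{N,\log(e/t)\}^{1/2},\qquad G(N)=\|g_N\|_X .
$$
The function $G$ is nondecreasing, and $G(kN)\le\sqrt k\,G(N)$ for $k\ge1$. For
$b<\alpha$ we have
\begin{equation}\label{Z}
\Exp^{2/b}\subset Z_\alpha\subset(\Exp^{2/\alpha})^\circ,\qquad
Z_\alpha\ne(\Exp^{2/\alpha})^\circ .
\end{equation}
The embeddings follow from the formulas for the norms, since $L_\infty$ is dense
in $Z_\alpha$. The last relation holds because the functions $g_N^\alpha$ are
bounded in $\Exp^{2/\alpha}$, while $\|g_N^\alpha\|_p\ge cp^{\alpha/2}$ for
$p\le N$.

\subsection{Density characteristics of an index set}

Let $\bigtriangleup^d=\{(j_1,\dots,j_d)\in\N^d:\ j_1>\dots>j_d\}$. We identify
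$J\in\bigtriangleup^d$ with the set of its entries. Everywhere
$\A\subset\bigtriangleup^d$ is infinite. Blei's counting function is
$$
\Psi(n)=\max\{|\A\cap(B_1\times\dots\times B_d)|:\ |B_1|=\dots=|B_d|=n\}.
$$
As in \cite{AL24}, $\A$ is a {\it super-$\alpha$-set} if $\Psi(n)\ge cn^\alpha$
for all $n$, and an {\it $(\alpha,\beta)$-set} if in addition
$\Psi(n)\le Cn^\beta$. Our criterion requires a function of two variables.

\begin{defin}
For $m,n\in\N$ put
$$
\Phi(m,n)=\max_{V,\F}|\{J\in\A:\ J\setminus V\in\F\}|,\qquad
\omega(m,n)=\frac{n}{\Phi(m,n)}.
$$
Here $V\subset\N$ has at most $m$ elements, and $\F$ is a family of at most $n$
finite (possibly empty) subsets of $\N$.
\end{defin}

The function $\Phi$ is nondecreasing in each variable. Taking $V=\varnothing$
gives $\omega\le1$, and taking $\F=\{\varnothing\}$ gives
$\Psi(n)\le\Phi(dn,1)$. For $k\in\N$,
\begin{equation}\label{dbl}
\Phi(m,kn)\le k\Phi(m,n),\qquad
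\Phi(km,n)\le(2kd)^d\Phi(m,n)\quad(m\ge d).
\end{equation}
For the first inequality, split $\F$. For the second, split $V$ into $2kd$
pieces of size at most $m/d$. Each $J\cap V$ lies in a union $V'$ of $d$ pieces,
and then $J\setminus V=J\setminus V'$.

\subsection{Systems of random unconditional divergence}

For finite $F\subset\N$ put $\rr_F=\prod_{j\in F}r_j$. A {\it polynomial} is a
finite sum $f=\sum_{J\in\A}a_J\rr_J$. The {\it chaos} $\{\rr_J\}_{J\in\A}$,
ordered lexicographically, is basic in every symmetric space \cite{AL16}. It is
a {\it RUD sequence} in $X$ (see \cite{LT}) if, for some $D$ and all
polynomials,
\begin{equation}\label{RUD}
\Big\|\sum a_J\rr_J\Big\|_X\le D\,\E\Big\|\sum\varepsilon_Ja_J\rr_J\Big\|_X ,
\end{equation}
where the $\varepsilon_J$ are independent symmetric signs. Equivalence to the
canonical basis of $\ell_2$ implies unconditionality, which implies
\eqref{RUD}.

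\begin{lemma}\label{L1}
If a polynomial $f$ satisfies \eqref{RUD} and involves at most $N$ of the
functions $r_j$, then $\|f\|_X\le4DG(N)\|f\|_2$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$, $f_\varepsilon=\sum\varepsilon_Ja_J\rr_J$ and
$Y=\int_0^1\exp(f_\varepsilon^2/4)\,dt\ge1$. For fixed $t$, the even moments of
$f_\varepsilon(t)$ are at most those of a standard Gaussian variable. Hence
$\E Y\le\sqrt2$. By Chebyshev's inequality,
$f_\varepsilon^*(t)^2\le4\log(Y/t)\le4Y\log(e/t)$. Also, $f^*_\varepsilon$ is
constant on $(0,2^{-N}]$. Therefore $f_\varepsilon^*\le\sqrt{8Y}g_N$, and
$\E\sqrt{8Y}\le4$.
\end{proof}

\subsection{Moments of the chaos}

Bonami's inequality \cite{Bo} states that
$\|f\|_q\le\big(\frac{q-1}{p-1}\big)^{d/2}\|f\|_p$ for $1<p<q$. It gives
$\|f\|_1\ge c\|f\|_2$, so that $\|f\|_X\ge c\|f\|_2$ in every symmetric space.
By Lemma~\ref{L1},
\begin{equation}\label{Gb}
\text{\it if $G$ is bounded, then \eqref{RUD} implies }\ \|f\|_X\asymp\|f\|_2 .
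\end{equation}
For $p\ge2$, the inequalities of Bonami and Paley--Zygmund give
$\mu\{|f|\ge\frac12\|f\|_p\}\ge\frac9{16}3^{-dp}$. Thus
\begin{equation}\label{PZ}
f^*(2^{-3dp})\ge\tfrac12\|f\|_p .
\end{equation}

For an integer $p\ge2$ and a finite sequence $v$ put
$$
K_p(v)=\sup\Big\{\sum x_lv_l:\ |x_l|\le1,\ \sum x_l^2\le p\Big\}.
$$
If $W$ is the set of positions of the $p$ largest $|v_l|$, then
\begin{equation}\label{K}
\sum_{l\in W}|v_l|\le K_p(v),\qquad p\sum_{l\notin W}v_l^2\le K_p(v)^2 .
\end{equation}
(Off $W$ we have $|v_l|\le K_p(v)/p$. If the second inequality failed, the
multiple of $v\chi_{W^c}$ of length $\sqrt p$ would be an admissible $x$.)
Hitczenko's theorem \cite{Hi} states that $\|\sum v_lr_l\|_p\asymp K_p(v)$, with
absolute constants.

Let $p$ be even and $b_F\ge0$. Expanding the $p$th power shows that
$\|\sum b_F\rr_F\|_p$ is nondecreasing in each $b_F$, and that it does not
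increase when the $\rr_F$ are replaced by independent signs. Hence
\begin{equation}\label{pos}
\Big\|\sum b_F\rr_F\Big\|_p\ge cK_p(b).
\end{equation}
Given finitely many polynomials $f_s$ with nonnegative coefficients, let
$f=\bigvee f_s$ be their coefficientwise maximum. By monotonicity and
\eqref{PZ},
\begin{equation}\label{max}
\|f\|_2^2\le\sum_s\|f_s\|_2^2,\qquad
f^*(2^{-3dp})\ge\tfrac12\max_s\|f_s\|_p\quad(p\text{ even}).
\end{equation}

We also use decoupling \cite[Chapter~3]{dlPG}. Let
$(r^{(1)}_j),\dots,(r^{(d)}_j)$ be independent copies of $(r_j)$, and let
$\tilde f=\sum a_{\{j_1,\dots,j_d\}}r^{(1)}_{j_1}\cdots r^{(d)}_{j_d}$, the sum
being over all $d$-tuples of distinct indices. Then
$\|f\|_p\asymp\|\tilde f\|_p$ for $p\ge1$, with constants depending only on $d$.

Put $w_j=\sum_{J\ni j}a_J^2$. Let $W_n$ consist of the $n$ indices with the
largest $w_j$, ties being broken in favour of the smaller index. Define
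$$
\tau(n)=\Big(\sum_{J\not\subset W_n}a_J^2\Big)^{1/2}.
$$
The next lemma is a special case of \cite[Theorem~3.1]{AdL}.

\begin{lemma}\label{L2}
$\|f\|_p\ge c\sqrt p\,\tau(p)$ for all integers $p\ge2$.
\end{lemma}

\begin{proof}
Write $\tilde f=\sum_jr_j^{(1)}h_j$, so that
$\|h_j\|_1\ge c\|h_j\|_2\ge c\sqrt{w_j}$. By symmetry and Jensen's inequality,
$\|\tilde f\|_p\ge\|\sum_jr_j\|h_j\|_1\|_p\ge cK_p((\sqrt{w_j}))$. Now apply
\eqref{K} and the inequality $\tau(p)^2\le\sum_{j\notin W_p}w_j$.
\end{proof}

A partition $P=\{I_1,\dots,I_k\}$ of $\{1,\dots,d\}$ splits each
$J=(j_1,\dots,j_d)\in\bigtriangleup^d$ into the sets $J_t=\{j_i:i\in I_t\}$. Let
$U_p$ be the set of finitely supported functions $u$, defined on the subsets of
$\N$ with at most $d$ elements, such that $0\le u\le1$ and $\sum_Fu(F)\le p$.
The following estimate is due to Lata{\l}a \cite{La} for $d=2$, to Adamczak and
Lata{\l}a \cite{AdL} for $d=3$, and to Meller \cite{Me} in general. The proof
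below is Meller's.

\begin{lemma}\label{L3}
For every polynomial $f$ and every integer $p\ge2$,
$$
\|f\|_p\le C_d\sum_P\ \sup_{u\in U_p}\ \sum_J|a_J|\prod_{t=1}^ku(J_t)^{1/2}.
$$
\end{lemma}

\begin{proof}
For a finite array $a$ on $\N^d$ put
$M(a)=\sum_P\sup_x\sum_{\mathbf j}a_{\mathbf j}\prod_{I\in P}x^I(\mathbf j_I)$.
The supremum is over arrays $x^I$ with entries in $[-1,1]$ and
$\|x^I\|_2^2\le p$. It suffices to prove that
\begin{equation}\label{Mel}
\Big\|\sum a_{\mathbf j}r^{(1)}_{j_1}\cdots r^{(d)}_{j_d}\Big\|_p\le C_dM(a).
\end{equation}
Indeed, $\tilde f$ is a sum of $d!$ copies of such a variable with $a$ supported
on $\A$, and one can take $u=d^{-1}\max_I(x^I)^2$.

For $d=1$, \eqref{Mel} is Hitczenko's theorem. Assume it for $d-1$, let
$M=M(a)>0$, and condition on $r_l=r^{(d)}_l$. It is then enough to show, for
each partition $P$ of $\{1,\dots,d-1\}$, that
$$
\Big\|\sup_x\sum_lr_lh_l(x)\Big\|_p\le CM,\qquad\text{where }
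h_l(x)=\sum_{\mathbf j}a_{\mathbf j,l}\prod_{I\in P}x^I(\mathbf j_I).
$$
Fix an admissible $x=(x^I)$, and let $\gamma$ be a standard Gaussian vector of
the same shape. Then $\E h_l(x+\gamma)=h_l(x)$ and
$$
v_l:=\big(\E h_l(x+\gamma)^2\big)^{1/2}\le\sum_{Q\subset P}\|b_{Q,l}\|_2,
$$
where $b_{Q,l}$ is the contraction of $a_{\cdot,l}$ with the arrays $x^I$,
$I\in P\setminus Q$. If $|y_l|\le1$ and $\sum y_l^2\le p$, then the array
$(y_lb_{Q,l}/\|b_{Q,l}\|_2)_l$, with $0/0=0$, is admissible for the block
$\{d\}\cup\bigcup Q$. Different $Q$ produce different partitions of
$\{1,\dots,d\}$. Hence $K_p(v)\le M$.

Put $\lambda=p/M$. Since $\log\cosh s\le\min\{|s|,s^2\}$, \eqref{K} yields
$\E\sum_l\log\cosh\lambda h_l(x+\gamma)\le2p$. Let
$$
Y=\E_\gamma\exp\sum_l\big(\lambda r_lh_l(\gamma)-\log\cosh\lambda h_l(\gamma)\big).
$$
Shifting $\gamma$ by $x$ and applying Jensen's inequality, we get
$$
\log Y\ge\lambda\sum_lr_lh_l(x)-2p-\tfrac12\|x\|_2^2
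\ge\lambda\sum_lr_lh_l(x)-(2+d/2)p .
$$
The variable $Y$ does not depend on $x$, and its mean over the signs is $1$. So
$\|\log_+Y\|_p\le p$. The supremum above is nonnegative, and therefore its
$L_p$ norm is at most $(3+d/2)M$.
\end{proof}

\section{Main results}

We begin with the embedding theorem. Its part (i) has the same hypothesis on $X$
as \cite[Theorem~1]{AL24}. The condition $\alpha+b/\beta>b+1$ imposed there
implies $b<\alpha$, but is more restrictive whenever $\beta>\alpha$.

\begin{theorem}\label{T1}
Let $X$ be a symmetric space and $\A$ a super-$\alpha$-set, $\alpha>1$.

{\rm(i)} If \eqref{RUD} holds for all polynomials with coefficients $0$ and $1$,
then $\phi_X(t)\le C\log^{-\alpha/2}(e/t)$, and $\Exp^{2/b}\subset X$ for every
$0<b<\alpha$.

{\rm(ii)} If the chaos is a RUD sequence in $X$, then it is equivalent to the
canonical basis of $\ell_2$, and $Z_\alpha\subset X$.
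\end{theorem}

\begin{proof}
(i) For each $n$ choose $E_n\subset\A$ with $|E_n|\ge cn^\alpha$ that involves
at most $dn$ indices. The sum $\sum_{J\in E_n}\rr_J$ equals $|E_n|$ on a set of
measure at least $2^{-dn}$. By Lemma~\ref{L1},
\begin{equation}\label{phi}
\phi_X(2^{-dn})\le4D|E_n|^{-1/2}G(dn)\le Cn^{-\alpha/2}G(2dn).
\end{equation}
We have $g_{2N}\le g_N+\sqrt N\chi_{(0,e^{1-N})}$. For $N=2dn$ this gives
$$
G(4dn)\le G(2dn)+\sqrt{2dn}\,\phi_X(2^{-dn})
\le\big(1+Cn^{(1-\alpha)/2}\big)G(2dn).
$$
The product of these factors over $n=2^k$ converges, so $G$ is bounded. Now
\eqref{phi} gives the estimate of $\phi_X$. The function $\log^{b/2}(e/t)$ is
dominated by a multiple of $1+\sum_{k\ge0}2^{kb/2}\chi_{(0,2^{-d2^k})}$. For
$b<\alpha$ this series converges absolutely in $X$, whence
$\Exp^{2/b}\subset X$.

(ii) The first assertion follows from \eqref{Gb}. Let $x\in Z_\alpha$, and put
$$
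t_k=2^{-3d2^k},\qquad
f_k=\frac{\|x\|_{2^k}}{|E_{2^k}|}\sum_{J\in E_{2^k}}\rr_J\qquad(k\ge1).
$$
Then $\|f_k\|_{2^k}\ge2^{-d}\|x\|_{2^k}$ and
$\|f_k\|_2^2\le C2^{-k\alpha}\|x\|_{2^k}^2$. By Chebyshev's inequality,
$x^*\le2^{6d}\|x\|_{2^k}$ on $(t_{k+1},t_k]$, and $x^*\le2^{3d}\|x\|_2$ on
$(t_1,1]$. Let $f=\bigvee_{m\le k\le n}f_k$. By \eqref{max}, $x^*\le Cf^*$ on
$(t_{n+1},t_m]$. Therefore
$$
\|x^*\chi_{(t_{n+1},t_m]}\|_X\le C\|f\|_X\le C\|f\|_2
\le C\Big(\sum_{k=m}^n2^{-k\alpha}\|x\|_{2^k}^2\Big)^{1/2}.
$$
So the functions $x^*\chi_{(t_n,1]}$ form a Cauchy sequence in $X$. Their limit
is $x^*$, and $\|x\|_X\le C\|x\|_{Z_\alpha}$.
\end{proof}

We now drop all assumptions on the index set.

\begin{theorem}\label{T2}
For an infinite set $\A\subset\bigtriangleup^d$ the following conditions are
equivalent:

{\rm(a)} in every symmetric space in which $\{\rr_J\}_{J\in\A}$ is a RUD
sequence, it is equivalent to the canonical basis of $\ell_2$;

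{\rm(b)} in every Lorentz space in which $\{\rr_J\}_{J\in\A}$ is unconditional,
it is equivalent to the canonical basis of $\ell_2$;

{\rm(c)} there are positive integers $n_1,n_2,\dots$ with $n_{s+1}\ge2n_s$ such
that
$$
\sum_{s=1}^\infty\frac{n_{s+1}}{\Phi(n_s,n_{s+1})}<\infty .
$$
\end{theorem}

By \eqref{dbl}, $\Psi(n)\le\Phi(dn,1)\le C\Phi(n,2n)$ for $n\ge d$. Taking
$n_s=2^s$ and using Cauchy condensation, we obtain the following consequence.

\begin{cor}\label{C1}
Suppose that $\sum_n1/\Psi(n)<\infty$. Then, in every symmetric space, the RUD
property of the chaos, its unconditionality, and its equivalence to the
canonical basis of $\ell_2$ are equivalent.
\end{cor}

The implication (a)$\Rightarrow$(b) of Theorem~\ref{T2} is trivial.

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)}]
Let $V_s$ and $\F_s$ attain the maximum in the definition of
$\Phi(n_s,n_{s+1})$. Put
$$
E_s=\{J\in\A:\ J\setminus V_s\in\F_s\},\qquad
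f_s=\frac{\sqrt{n_{s+1}}}{|E_s|}\sum_{J\in E_s}\rr_J .
$$
Then $\|f_s\|_2^2=\omega(n_s,n_{s+1})$, and $f_s$ involves at most
$(d+1)n_{s+1}$ indices.

The event that $r_j=1$ for all $j\in V_s$ has measure at least $2^{-n_s}$.
Conditionally on it, $f_s$ is distributed as $\sum_{F\in\F_s}b_F\rr_F$, where
$b_F\ge0$ and $\sum b_F=\sqrt{n_{s+1}}$. Let $p\in[n_s,n_{s+1}]$ be even. The
constant vector $(p/n_{s+1})^{1/2}$ on $\F_s$ is admissible in the definition of
$K_p(b)$. So \eqref{pos} gives
$$
\|f_s\|_p\ge2^{-n_s/p}cK_p(b)\ge c\sqrt p .
$$

Fix $\sigma\le S$, and put $N=n_{S+1}$, $f=\bigvee_{\sigma\le s\le S}f_s$ and
$\delta_\sigma^2=\sum_{s\ge\sigma}\omega(n_s,n_{s+1})$. By \eqref{max},
$\|f\|_2\le\delta_\sigma$, and $f^*(2^{-3dp})\ge c\sqrt p$ for all even
$p\in[n_\sigma,N]$. Given $t$, let $p\ge0$ be the largest even integer not
exceeding $\min\{N,\log_2(1/t)/(3d)\}$. Then $t\le2^{-3dp}$ and
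$g_N(t)^2\le C(p+1)$. Considering the cases $p<n_\sigma$ and $p\ge n_\sigma$, we
get
$$
g_N\le C(\sqrt{n_\sigma}+f^*).
$$
The polynomial $f$ involves at most $2(d+1)N$ indices. If \eqref{RUD} holds in
$X$, then Lemma~\ref{L1} yields
$$
G(N)\le C\sqrt{n_\sigma}\,\phi_X(1)+CD\delta_\sigma G(N),
$$
where $C$ depends only on $d$. Choose $\sigma$ with $CD\delta_\sigma\le1/2$ and
let $S\to\infty$. We conclude that $G$ is bounded, and \eqref{Gb} applies.
\end{proof}

For the remaining implication we show that, when (c) fails, the chaos satisfies
Khintchine's inequality with constant $C\sqrt p$ on average over $p$.

\begin{defin}
An {\it admissible system} consists of powers of two $d\le p_1<\dots<p_L$ and
positive numbers $\rho_1,\dots,\rho_L$ such that, for all $i\le j$,
\begin{equation}\label{adm}
\rho[i,j]:=\rho_i+\dots+\rho_j\le\omega(p_i,p_j),\qquad
\rho_i\le(p_j/p_i)^{1/4}\rho_j .
\end{equation}
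Its {\it mass} is $\rho[1,L]$, which is at most $1$.
\end{defin}

\begin{prop}\label{P1}
For every admissible system and every polynomial $f$,
$$
\sum_{i=1}^L\rho_i\frac{\|f\|_{p_i}}{\sqrt{p_i}}\le C_d\|f\|_2 .
$$
\end{prop}

Fix an admissible system and a partition $P$. Until the end of the proof of
Proposition~\ref{P1}, constants depend only on $d$, and $\|\cdot\|$ denotes the
norm of $\ell_2(\A)$. We first treat a model case.

\begin{lemma}\label{L4}
Let $V_1\subset\dots\subset V_L\subset\N$ with $|V_j|\le2dp_j$, and let
$p_jy_j\in U_{p_j}$. Put $\eta_j(J)=y_j(J_1)^{1/2}$ if
$J\setminus J_1\subset V_j$, and $\eta_j(J)=0$ otherwise. Then
$\|\sum_j\rho_j\eta_j\|\le C$.
\end{lemma}

\begin{proof}
Let $\deg_i(F)$ be the number of $J\in\A$ with $J_1=F$ and
$J\setminus F\subset V_i$. It is nondecreasing in $i$, and
\begin{equation}\label{gram}
\langle\eta_i,\eta_j\rangle=\sum_F\sqrt{y_i(F)y_j(F)}\,\deg_i(F)\qquad(i\le j).
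\end{equation}
Each $J$ counted in $\deg_i(F)$ has $J\setminus V_i=F\setminus V_i$. So, by
\eqref{dbl} and \eqref{adm}, for $i\le j$ and $|\F|\le2p_j$,
\begin{equation}\label{deg}
\sum_{F\in\F}\deg_i(F)\le\Phi(2dp_i,2p_j)\le\frac{C_0p_j}{\rho[i,j]} .
\end{equation}
In particular, the family $T(i,j)=\{F:\deg_i(F)>C_0/\rho[i,j]\}$ has fewer than
$p_j$ members. Define the increasing families
$$
B_j=\{F:\ \deg_i(F)>4C_0/\rho[i,j]\ \text{ for some }i\le j\}.
$$

We claim that $|B_j|\le2p_j$. Fix $j$. For $i\le j$ let $l(i)$ be the least
$l\ge i$ with $\rho[i,l]\ge\frac12\rho[i,j]$. By minimality,
$\rho[l(i),j]\ge\frac12\rho[i,j]$. For each value $l$ of this map, let $i_l$ be
the largest $i$ with $l(i)=l$. If $l(i)=l$, then $i\le i_l\le l$ and
$$
\rho[i_l,l]\ge\tfrac12\rho[i_l,j]\ge\tfrac12\rho[l,j]\ge\tfrac14\rho[i,j].
$$
Hence $\deg_i(F)>4C_0/\rho[i,j]$ implies $F\in T(i_l,l)$. Therefore
$|B_j|\le\sum_{l\le j}p_l\le2p_j$, as claimed.

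Write $\eta_j=\eta_j'+\eta_j''$, where $\eta_j'$ is the restriction of $\eta_j$
to $\{J:J_1\in B_j\}$. Since $y_j\le1/p_j$, \eqref{gram} and \eqref{deg} give,
for $i\le j$,
$$
\langle\eta_i',\eta_j'\rangle\le(p_ip_j)^{-1/2}\sum_{F\in B_i}\deg_i(F)
\le\frac{C_0}{\rho_i}\Big(\frac{p_i}{p_j}\Big)^{1/2}.
$$
Thus
$\|\sum\rho_j\eta_j'\|^2\le2C_0\sum_j\rho_j\sum_{i\le j}(p_i/p_j)^{1/2}\le C$.

To estimate the other part, fix $F\notin B_1$; the other sets contribute
nothing. Let $q$ be the last index with $F\notin B_q$, and put
$z_j=y_j(F)^{1/2}$. Then $\deg_i(F)\le4C_0/\rho[i,q]$ for $i\le q$. So the
contribution of $F$ to $\|\sum\rho_j\eta_j''\|^2$ is at most
$$
8C_0\sum_{i\le q}\rho_iz_i\cdot\frac1{\rho[i,q]}\sum_{j=i}^q\rho_jz_j
\le16C_0\sum_{i\le q}\rho_iz_i^2 .
$$
Here we used the Cauchy--Schwarz inequality and Hardy's inequality
\cite[Theorem~332]{HLP}, by which the weighted averaging operator has norm at
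most $2$ in $\ell_2(\rho)$. Summing over $F$ and using $\sum_Fy_i(F)\le1$
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
By Lemma~\ref{L3}, it suffices to prove that $\|\sum\rho_i\xi_i\|\le C$, where
$$
\xi_i(J)=\Big(p_i^{-1}\prod_{t=1}^ku_i(J_t)\Big)^{1/2},\qquad u_i\in U_{p_i}.
$$
If $k=1$, then $\|\xi_i\|\le1$ and there is nothing to prove. Let $k\ge2$. Split
each $\xi_i$ into $k$ parts according to which $u_i(J_t)$ is the smallest, and
treat the $k$ resulting sums separately. After renumbering the blocks, we may
assume that $\xi_i$ is restricted to those $J$ for which
$$
u_i(J_1)\le\lambda_i(J):=\min_{t\ge2}u_i(J_t).
$$
Write $\xi_i=\sum_{s=0}^{L-i}\xi_{i,s}$, where $\xi_{i,s}$ is supported on those
$J$ for which $i+s$ is the largest $j\le L$ with $\lambda_i(J)\le p_i/p_j$. We
shall show that $\|\sum_i\rho_i\xi_{i,s}\|\le C2^{-s/4}$, which is enough.

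Fix $s$, and write $j=i+s$ throughout. By \eqref{adm},
\begin{equation}\label{shift}
\rho_i(p_i/p_j)^{1/2}\le2^{-s/4}\rho_j .
\end{equation}
For $1\le n\le L$ let $V_n$ be the union of all sets $F$ such that
$u_{l-s-1}(F)>p_{l-s-1}/p_l$ for some $l$ with $s+2\le l\le n$. Each $l$
contributes fewer than $p_l$ sets, so $|V_n|\le2dp_n$. Put $V_{L+1}=\N$. By the
maximality of $j$, we have $J\setminus J_1\subset V_{j+1}$ on the support of
$\xi_{i,s}$. Write $\xi_{i,s}=\xi'_{i,s}+\xi''_{i,s}$, where $\xi'_{i,s}$ is the
restriction to those $J$ with $J\setminus J_1\subset V_j$.

Put $y_j=\min\{u_i/p_i,1/p_j\}$, and $y_1=\dots=y_s=0$. On the support of
$\xi_{i,s}$ we have $u_i(J_1)\le\lambda_i(J)\le p_i/p_j$. Hence
$\xi'_{i,s}\le(p_i/p_j)^{1/2}\eta_j$, with $\eta_j$ as in Lemma~\ref{L4}. That
lemma and \eqref{shift} give $\|\sum_i\rho_i\xi'_{i,s}\|\le C2^{-s/4}$.

The vectors $\xi''_{i,s}$ have disjoint supports for different $i$, because on
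the support of $\xi''_{i,s}$ the number $j+1$ is the first $n$ with
$J\setminus J_1\subset V_n$. Put $v=\min\{1,p_ju_i/p_i\}\in U_{p_j}$. Then
$u_i\le v$, and on the support of $\xi_{i,s}$ we have
$u_i(J_t)=(p_i/p_j)v(J_t)$ for at least two values of $t$. Therefore
$$
\|\xi''_{i,s}\|^2\le\frac{p_i}{p_j^2}\sum_{J\in\A}\prod_{t=1}^kv(J_t).
$$
The form $\sum_J\prod_tv_t(J_t)$ is linear in each $v_t\in U_{p_j}$, and each
such $v_t$ is a convex combination of indicators of families of at most $p_j$
sets. For such indicators, all the $J$ counted lie in one set of at most
$d^2p_j$ indices. So the last sum is at most
$\Phi(d^2p_j,1)\le C\Phi(p_j,p_j)\le Cp_j/\rho_j$. With \eqref{shift}, this
gives
$$
\Big\|\sum_i\rho_i\xi''_{i,s}\Big\|^2
\le C\sum_i\frac{\rho_i^2p_i}{\rho_jp_j}\le C2^{-s/2}.\qedhere
$$
\end{proof}

Admissible systems come from a discrete analogue of Frostman's lemma.

\begin{lemma}\label{L5}
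If {\rm(c)} fails, then for some $\delta>0$ there are admissible systems of mass
at least $\delta$ with arbitrarily large $p_1$.
\end{lemma}

\begin{proof}
For integers $d\le m\le n$ let $R(m,n)$ be the minimum of
$\sum_{s=1}^q\omega(2^{k_{s-1}},2^{k_s})$ over all chains $m=k_0<\dots<k_q=n$;
thus $R(m,m)=0$. We have $\omega(m',n')\le\omega(m'',2n')$ and
$\omega(m',n')\le\omega(m'',n')$ for $m''\le m'$. So truncating a chain at
either end does not increase the sum. Hence $R$ is nondecreasing in $n$ and
nonincreasing in $m$.

There is $\delta_0>0$ such that $\sup_nR(m,n)>\delta_0$ for all $m$. Otherwise
we could choose $m_1<m_2<\dots$ with $R(m_\nu,m_{\nu+1})\le2^{-\nu}$, and
joining the optimal chains would give (c).

Given $m$, choose $n$ with $R(m,n)>\delta_0$, and put
$\sigma_j=\frac12(R(m,j+1)-R(m,j))\ge0$ for $m\le j<n$. Then
$\sum\sigma_j>\delta_0/2$, and
$$
\sigma_i+\dots+\sigma_j\le\tfrac12\omega(2^i,2^{j+1})\le\omega(2^i,2^j).
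$$
Call $j$ {\it good} if $\sigma_l\le2^{|l-j|/4}\sigma_j$ for all $l$. The numbers
$2^j$ and $\sigma_j$ with good $j$ form an admissible system. For any $i$, an
index $j$ maximizing $2^{-|i-j|/4}\sigma_j$ is good, by the triangle inequality,
and satisfies $\sigma_i\le2^{-|i-j|/4}\sigma_j$. Since
$\sum_{l\in\mathbb Z}2^{-|l|/4}<12$, the mass of the system is at least
$\delta_0/24$.
\end{proof}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)} in Theorem~\ref{T2}]
Suppose that (c) fails. By Lemma~\ref{L5} there are admissible systems
$(p^\nu_i,\rho^\nu_i)_i$, $\nu\in\N$, of mass at least $\delta$, whose smallest
and largest exponents $m_\nu$ and $M_\nu$ satisfy $m_{\nu+1}\ge4^\nu M_\nu^d$.
Put
$$
\varphi(t)=t+\sum_\nu\sum_i\frac{\rho_i^\nu}{\sqrt{p_i^\nu}}
\min\{1,2^{3dp_i^\nu}t\},\qquad
N_\nu(f)=\sum_i\rho_i^\nu\frac{\|f\|_{p_i^\nu}}{\sqrt{p_i^\nu}} .
$$
The series converges uniformly, so $\varphi$ defines a Lorentz space
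$X=\Lambda(\varphi)$. By \eqref{PZ} and H\"older's inequality, the mean value of
$f^*$ over $(0,2^{-3dp})$ lies between $\frac12\|f\|_p$ and $2^{3d}\|f\|_p$.
Hence, for all polynomials,
$$
\|f\|_X\asymp\|f\|_2+\sum_\nu N_\nu(f).
$$

Lemma~\ref{L2} gives $N_\nu(f)\ge c\delta\tau(M_\nu)$. In the other direction,
$N_1(f)\le C\|f\|_2$ by Proposition~\ref{P1}. The part of $f$ indexed by the
sets $J\subset W_{M_\nu}$ is bounded pointwise by $M_\nu^{d/2}\|f\|_2$. The rest
has $L_2$ norm $\tau(M_\nu)$. Applying Proposition~\ref{P1} to the rest, we
obtain
$$
N_{\nu+1}(f)\le m_{\nu+1}^{-1/2}M_\nu^{d/2}\|f\|_2+C\tau(M_\nu)
\le2^{-\nu}\|f\|_2+C\tau(M_\nu).
$$
Consequently,
$$
\|f\|_X\asymp\|f\|_2+\sum_\nu\tau(M_\nu).
$$
The right-hand side depends only on the numbers $|a_J|$, so the chaos is
unconditional in $X$. If $f$ has $n$ nonzero coefficients, all equal to
$n^{-1/2}$, then $\|f\|_2=1$ and $\tau(M_\nu)^2\ge1-M_\nu^d/n$. Hence
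$\|f\|_X\to\infty$ as $n\to\infty$, and (b) fails.
\end{proof}

Finally, we show that $Z_\alpha$ is the right space in Theorem~\ref{T1}. For an
integer $\alpha\ge2$ put
$$
\Sigma_\alpha=\{(j_1+\dots+j_\alpha,j_1,\dots,j_\alpha):\
j_1>\dots>j_\alpha\}\subset\bigtriangleup^{\alpha+1}.
$$
Any $\alpha$ coordinates of an element of $\Sigma_\alpha$ determine the
remaining one. Since the box $\{1,\dots,n\}^{\alpha+1}$ contains at least
$\binom{[n/\alpha]}{\alpha}$ elements, $\Sigma_\alpha$ is an
$(\alpha,\alpha)$-set.

\begin{theorem}\label{T3}
Let $\A$ be an $(\alpha,\alpha)$-set with non-integer $\alpha>1$, or let
$\A=\Sigma_\alpha$ with integer $\alpha\ge2$. For every symmetric space $X$ the
following conditions are equivalent:

{\rm(i)} the chaos $\{\rr_J\}_{J\in\A}$ is a RUD sequence in $X$;

{\rm(ii)} it is an unconditional basic sequence in $X$;

{\rm(iii)} it is equivalent in $X$ to the canonical basis of $\ell_2$;

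{\rm(iv)} $Z_\alpha\subset X$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{T1}, we only have to prove that
$\|f\|_{Z_\alpha}\le C\|f\|_2$. Fix a partition $P$ with $k$ blocks. For
families $\F_1,\dots,\F_k$ of cardinalities $N_1,\dots,N_k\ge1$, let $H$ be the
number of $J\in\A$ with $J_t\in\F_t$ for all $t$. We claim that $H$ is at most a
constant times a fixed finite sum of monomials $\prod_tN_t^{\theta_t}$,
$0\le\theta_t\le1$, each of which satisfies
\begin{equation}\label{mon}
\sum\theta_t<\alpha,\qquad\text{or}\qquad
\sum\theta_t=\alpha\ \text{ and }\ 0<\theta_t<1\text{ for some }t.
\end{equation}

If $k<\alpha$, use $H\le\prod N_t$. Suppose that $\alpha=s+\theta<k$, where
$s\in\N$ and $0<\theta<1$. Number the families so that $N_1\ge\dots\ge N_k$. For
$t\le s$, split $\F_t$ into at most $2N_t/N_{s+1}$ families of at most $N_{s+1}$
sets. Each resulting product of families lies in a box with sides of size
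$N_{s+1}$. Hence $H\le CN_1\cdots N_sN_{s+1}^\theta$, and summing over all
numberings proves the claim.

Now let $\A=\Sigma_\alpha$ and $k\ge\alpha$. If the block $I_{t_0}$ is a
singleton, then $H\le\prod_{t\ne t_0}N_t$. For $k=\alpha$ such a block exists,
and this monomial has degree $\alpha-1$. For $k=\alpha+1$, the geometric mean of
these bounds gives $\theta_t=\alpha/(\alpha+1)$ for all $t$. The claim is
proved.

Take $u_n\in U_{2^n}$ and put
$\xi_n(J)=2^{-n\alpha/2}\prod_tu_n(J_t)^{1/2}$. Let $p=2^m\le q=2^n$,
$z=\sqrt{u_mu_n}$ and $N(\lambda)=|\{F:z(F)>\lambda\}|$. Since
$\sum z\le\sqrt{pq}$ and $\sum z^2\le p$, we have, for $0<\theta<1$,
$$
N(\lambda)\le\Big(\frac{\sqrt{pq}}\lambda\Big)^{\theta}
\Big(\frac p{\lambda^2}\Big)^{1-\theta}
=\sqrt{pq}\,\Big(\frac pq\Big)^{(1-\theta)/2}\lambda^{\theta-2}.
$$
As $\theta(2-\theta)<1$, it follows that
$$
\int_0^1N(\lambda)^\theta\,d\lambda\le
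C_\theta(pq)^{\theta/2}(p/q)^{\theta(1-\theta)/2}.
$$
This is also clear for $\theta=0$ and $\theta=1$. Write each factor $z(J_t)$ as
$\int_0^1\chi_{\{z(J_t)>\lambda_t\}}\,d\lambda_t$, and apply the claim to the
families $\{z>\lambda_t\}$. By \eqref{mon}, for some $\varepsilon>0$,
$$
\langle\xi_m,\xi_n\rangle=(pq)^{-\alpha/2}\sum_{J\in\A}\prod_tz(J_t)
\le C2^{-\varepsilon(n-m)} .
$$
By Schur's test the Gram matrix of $(\xi_n)$ is bounded on $\ell_2$, uniformly
in the choice of the $u_n$. Thus
$\sum_n\big(\sum_J|a_J|\xi_n(J)\big)^2\le C\|f\|_2^2$, and Lemma~\ref{L3}
completes the proof.
\end{proof}

Sets as in Theorem~\ref{T3} exist in $\bigtriangleup^d$ for every
$\alpha\in(1,d)$; see \S\,\ref{sharp}. Taking $X=Z_\alpha$ and recalling
\eqref{Z}, we see that, for these $\alpha$, the space $Z_\alpha$ in
Theorem~\ref{T1}(ii) cannot be enlarged, and the value $b=\alpha$ cannot be
allowed in Theorem~\ref{T1}(i).

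\section{Concluding remarks}

Adjoining the same new indices to all elements of $\A$ changes neither the
distribution of $|f|$ nor the order of growth of $\Psi$. So an example in
$\bigtriangleup^d$ gives examples in all higher orders. We regard subsets of
$\bigtriangleup^2$ as graphs. The use of random sets in this subject goes back
to Blei and K\"orner \cite{BK}.

\subsection{Sharpness of the series condition}\label{sharp}

\begin{prop}\label{P2}
Let $h:[1,\infty)\to[1,\infty)$ be nondecreasing, and let $h(t)t^{-\theta}$ be
nonincreasing for some $0<\theta<1$. There is $\A\subset\bigtriangleup^2$ with
$\Psi(n)\asymp nh(n)$. If $\theta<1/2$ and $\sum_n1/(nh(n))=\infty$, then $\A$
can be chosen so that the chaos is unconditional in some Lorentz space without
being equivalent to the canonical basis of $\ell_2$.
\end{prop}

\begin{proof}
Fix $\eta\in(\theta,1)$, with $\eta>2\theta$ if $\theta<1/2$. For large $N$,
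join each pair of $N$ vertices independently with probability $q=h(N)/N$. Put
$t_v=C_1(1+h(N)(v/N)^\eta)$, so that $evq/t_v\le(e/C_1)(v/N)^{1-\eta}$. If
$C_1=C_1(\eta)$ is large, the probability that for some $v\ge1$ some $v$
vertices span at least $vt_v$ edges is at most
$$
\sum_{v=1}^N\Big(\frac{eN}v\Big)^v\Big(\frac{evq}{t_v}\Big)^{vt_v}
\le\sum_{v=1}^N\Big(\frac v{4N}\Big)^v\le\frac1N .
$$
Delete all edges at vertices of degree greater than $8h(N)$. By Markov's
inequality, an edge that is present survives with probability at least $1/2$.
So the number of surviving edges has mean at least $(N-1)h(N)/4$, and it never
exceeds $4Nh(N)$. Hence there is a graph $H_N$ on $N$ vertices with at least
$Nh(N)/8$ edges and all degrees at most $8h(N)$, in which any $v$ vertices span
at most $vt_v$ edges.

Let $\A$ be the disjoint union of the graphs $H_N$ over all large powers of two
$N$. Then $\Psi(n)\ge cnh(n)$. Let $m\le n$ and $R=n^2/m$, and count the edges
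in the definition of $\Phi(m,n)$. The graphs $H_N$ with $N\le R$ contribute at
most $8mh(R)$ edges meeting $V$ and at most $n$ others. The remaining edges lie
in a set of at most $3n$ vertices. Since $h(N)N^{-\eta}$ is nonincreasing, there
are at most $Cn(1+h(R)(n/R)^\eta)$ of them. As $h(R)\le h(m)(n/m)^{2\theta}$, we
get
$$
\Phi(m,n)\le Cn\big(1+h(m)(m/n)^{\eta-2\theta}\big).
$$
In particular, $\Psi(n)\le\Phi(2n,2n)\le Cnh(n)$. If $\eta>2\theta$, then also
$$
\omega(m,n)\ge c\min\Big\{1,\frac{1+\log(n/m)}{h(m)}\Big\}
\ge c\min\Big\{1,\sum_{m\le j<n}\frac1{jh(j)}\Big\}.
$$
So condition (c) of Theorem~\ref{T2} fails when $\sum_j1/(jh(j))=\infty$.
\end{proof}

For example, $\Psi(n)\asymp n\log(en)$ does not suffice in Corollary~\ref{C1}.

The proposition also supplies $(\alpha,\alpha)$-sets in $\bigtriangleup^{s+1}$
for $\alpha=s+\theta$, $s\in\N$, $0<\theta<1$. Place the graph with
$h(t)=t^\theta$ on the odd integers, and adjoin to each edge all sets of $s-1$
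even integers. For large $n$, the maximal number of elements of this set inside
a set of $n$ indices has order $n^\alpha$.

\subsection{The function $\Psi$ does not determine the answer}

Let $m=m_s=2^{2^s}$, with $s$ large. Consider the random bipartite graph with
classes of sizes $m$ and $m^2$ and edge probability $(\log m)/m$. By Chernoff's
inequality, with probability tending to $1$ it has at least $\frac12m^2\log m$
edges, and all degrees in the larger class are at most $10\log m$. The
probability that some $v\le\sqrt m$ vertices span at least $10v$ edges is at
most $\sum_{v\ge1}(2m^2)^v(m^{-1/2}\log m)^{10v}$, which tends to $0$. So we can
fix a graph with at least $\frac12m^2\log m$ edges in which any $v$ vertices
span at most $20v\log(ev)$ edges.

Let $\A$ be the disjoint union of these graphs and of a graph from
Proposition~\ref{P2} with $\Psi(n)\asymp n\log(en)$. Then $\A$ also has
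$\Psi(n)\asymp n\log(en)$. Take for $V$ the smaller class, and for $\F$ the
singletons of the larger class. This gives
$\omega(m_s,m_{s+1})\le2/\log m_s$, so (c) holds. Thus two sets with the same
order of growth of $\Psi$ can lie on opposite sides of the criterion of
Theorem~\ref{T2}.

\subsection{Integer dimensions}

For an integer $\alpha\ge2$, both $\bigtriangleup^\alpha$ and $\Sigma_\alpha$
are $(\alpha,\alpha)$-sets. By \cite{AL16}, the chaos indexed by
$\bigtriangleup^\alpha$ is unconditional in $X$ if and only if
$(\Exp^{2/\alpha})^\circ\subset X$. By Theorem~\ref{T3}, for $\Sigma_\alpha$ the
condition is $Z_\alpha\subset X$, which is strictly weaker by \eqref{Z}. In
particular, the chaos $\{r_ir_jr_{i+j}\}_{i>j}$, discussed in \cite{AL24}, spans
$\ell_2$ already in $Z_2$, and not only in $\Exp^1$.

Hence in integer dimension the class of admissible spaces is not determined by
$\alpha$. For a general $(\alpha,\alpha)$-set with integer $\alpha$, the
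embedding $Z_\alpha\subset X$ is necessary by Theorem~\ref{T1}. The embedding
$(\Exp^{2/\alpha})^\circ\subset X$ is sufficient by Blei's inequality
$\|f\|_p\le Cp^{\alpha/2}\|f\|_2$ \cite[Chapter~XIII]{Blei}. The two examples
show that neither statement can be improved. We do not describe the intermediate
cases.

\end{document}
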